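\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\area}{area}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Classification of Integrable Piecewise $\SL_2(\Z)$ Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homeomorphisms of the $2$-sphere which are given, on finitely many rational polygons, by elements of $\SL_2(\Z)\ltimes\Q^2$. We prove that such a map has zero topological entropy if and only if it has a piecewise linear first integral. In that case some iterate is the identity on a polyhedron and a standard twist on each of finitely many complementary annuli. It follows that integrability is decidable. It is also decidable for maps of the plane, including the recurrences $x_{n+1}+x_{n-1}=F(x_n)$ with integer slopes and rational data which Zolkin, Kharkov and Nagaitsev explored by computer.
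\end{abstract}

\noindent\emph{Key words:} integrable maps; tropical dynamics; topological entropy; integral affine structures

\noindent\emph{2020 Mathematics Subject Classification:} 37E30; 37J70; 37B40; 52B20

\section{Introduction}

In \cite{ZKN1,ZKN2}, Zolkin, Kharkov and Nagaitsev search for integrable maps among the area-preserving maps
\begin{equation}\label{McM}
(x,y)\mapsto (y,F(y)-x),
\end{equation}
where $F$ is piecewise linear with integer slopes. They find over a hundred families whose orbits lie on polygons. Other maps of this form, such as Devaney's \cite{Dev}, are chaotic. Maps of the same local type act on the integral affine spheres attached to degenerating K3 surfaces \cite{KS}, and Filip studies their dynamics in \cite{Fil}. The search in \cite{ZKN1} tests the shapes of finitely many orbits. It leaves open whether integrability can be decided, and whether there is any behavior between integrability and chaos. We answer both questions for all maps of the sphere with rational data, and the first for such maps of the plane.

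By an \emph{integral sphere} $\Sigma$ we mean an oriented $2$-sphere glued from finitely many rational convex polygons, with edges identified by elements of $\SL_2(\Z)\ltimes\Q^2$. An \emph{integral map} is a homeomorphism $f$ of $\Sigma$ which, after a finite subdivision into rational convex polygons, maps each piece into one of the original polygons by an element of that group. Such maps preserve area and orientation. We call $f$ \emph{integrable} if it preserves a continuous piecewise linear (PL) function which is constant on no nonempty open set.

Our main result is that an integral map is integrable exactly when its topological entropy $h(f)$ is zero. The closest earlier results that we know are those of Franks and Handel \cite{FH} and of Le Calvez and Tal \cite{LT}. They describe area-preserving maps of the sphere with zero entropy in terms of a possibly infinite family of invariant annuli. In that generality there need not be any first integral \cite{AK}. For piecewise $\SL_2(\Z)$ maps, the periodic homogeneous maps of the plane are studied in \cite{CNR}. Our result is also analogous to the classification of birational surface maps by degree growth \cite{DF}, although the proofs are unrelated.

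\subsection{Outline of the paper}

{\bf Fixed points:} Every rational point of $\Sigma$ is periodic. Section~\ref{local} describes the germ of an iterate at a fixed point and defines what it means for the germ to be \emph{flat}. This is a finite check.

{\bf Entropy:} Section~\ref{entropy} shows that a single non-flat germ forces $h(f)>0$. We adapt arguments of Mather \cite{Mat}, Oliveira \cite{Oli}, and Burns and Weiss \cite{BW} for smooth maps. There one has to assume that saddle connections are absent. Here they are impossible for an arithmetic reason (Lemma~\ref{noconn}).

{\bf The flat case:} When all germs are flat, there are action-angle coordinates around each component of periodic points. The difficulty is to show that finitely many of these charts, each with finitely many pieces, suffice. We do this in Section~\ref{flatcase}, using an angle measure which comes from Pick's theorem.

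{\bf Classification:} Section~\ref{class} assembles the classification (Theorem~\ref{main} and Table~\ref{tab}) and treats the plane (Theorem~\ref{plane}). We do not treat irrational data or surfaces of higher genus.

\section{Integral maps near their fixed points}\label{local}

Fix an integral map $f$ of $\Sigma$. The letter $g$ always denotes a positive power of $f$. A set is \emph{free} if it is disjoint from its image under $g$.

\subsection{Denominators and admissible maps}

Let $\Lambda=\SL_2(\Z)\ltimes\Z^2$. After scaling by a common denominator, we may assume that all the polygons above have vertices in $\Z^2$, and that the gluing maps and the pieces of $f$ lie in $\Lambda$. Away from its vertices, $\Sigma$ then has an affine atlas with transition maps in $\Lambda$. Each rational point has a well-defined denominator, which $f$ preserves. There are finitely many points of each denominator, so every rational point is periodic.

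A \emph{lattice line} is a line through two points of $\Z^2$. A homeomorphism between open subsets of $\Sigma$ or $\R^2$ is \emph{admissible} if, locally, it has finitely many pieces, each piece lies in $\Lambda$, and it breaks (fails to be affine) only along lattice lines. Admissible maps are closed under composition and inverse, and $f$ is admissible. Every point of $\Sigma$ has an admissible chart. At a vertex, we get one by subdividing into unimodular cones and matching these with a unimodular fan in $\R^2$ that has the same number of cones.

\subsection{Corners}

Suppose $g(z)=z$. In an admissible chart with origin moved to $z$, the map $g$ agrees near $z$ with a homogeneous map $g_z$ which lies in $\SL_2(\Z)$ on each of finitely many rational cones. Such maps act on the circle of rays as Thompson's group $T$, whose elements have rational rotation numbers \cite{GS}. So some power of $g_z$ maps a ray to itself.

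We call $z$ a \emph{reduced} fixed point if $g_z$ itself has an invariant ray. An invariant ray is \emph{stable}, \emph{neutral} or \emph{unstable} according as it is contracted, fixed pointwise or stretched. The invariant rays form finitely many isolated rays and pointwise fixed sectors. We call the complementary open sectors \emph{corners}. In a corner $S$, the rays move monotonically from one boundary ray, the \emph{entrance}, to the other, the \emph{exit}.

Let $C^-,C^+\subset S$ be thin cones along the entrance and the exit, and write $|x|$ for the distance from $z$. For small $r>0$ put
\[
D^-=\{x\in C^-: |x|\le r<|g^{-1}x|\},\qquad D^+=\{x\in C^+: |x|\le r<|gx|\}.
\]

\begin{lem}\label{pass}
The entrance is stable or neutral, and the exit is unstable or neutral. If $C^\pm$ are thin enough, then:
\begin{enumerate}
\item $g$ strictly decreases $|x|$ on $C^-$, and $g^{-1}$ strictly decreases $|x|$ on $C^+$.
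\item $D^\pm$ is free, and meets each ray of $C^\pm$ in a segment with outer end on $|x|=r$.
\item The orbit of every point of $S$ close enough to $z$ meets both $D^-$ and $D^+$.
\end{enumerate}
\end{lem}

\begin{proof}
On $C^-$ the map $g_z$ is linear. If its eigenvalue on the entrance is $\mu$, its derivative on directions there is $\mu^{-2}$, so $\mu\le1$. If $\mu=1$, it is a nontrivial shear which turns rays away from the entrance, and so moves points towards $z$. The exit is symmetric. This gives (1), and (2) follows from the definition and homogeneity.

For (3), iterate a point backwards. Its norm decreases while it is in $C^+$, and it spends a bounded number of steps outside $C^+\cup C^-$. After that it stays in $C^-$, where its norm under $g_z^{-1}$ increases to infinity. So it meets $D^-$. The same argument in forward time applies to $D^+$.
\end{proof}

Suppose both boundary rays of $S$ are neutral. Let $y^\pm$ be the primitive integral linear form which is positive on $C^\pm$ and vanishes on the adjacent boundary ray. Each of $y^\pm$ extends uniquely from $C^\pm$ to a $g_z$-invariant function on $S$. Both have minimum $1$ on the integer vectors of $S$. So if $y^+/y^-$ is constant, it equals $1$.

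\begin{dfn}
A corner is \emph{flat} if its boundary rays are neutral and $y^+=y^-$. The map $f$ is \emph{flat} if every corner at every reduced fixed point of every power of $f$ is flat.
\end{dfn}

Flatness of a corner can be checked by comparing $y^+$ and $y^-$ on one fundamental sector.

\subsection{Chains and cycles}

The fixed set of $g$ is a compact rational polyhedron. Subdivide $\Sigma$ rationally so that this set is a subcomplex and $g$ is affine on each cell. Corners at points other than vertices are half-planes on which $g$ is a shear, and these are flat.

Suppose a corner at a vertex has a neutral exit. Then the exit runs along a fixed edge, and on that side of the edge $g$ is a shear moving points towards the other end. So the edge is the entrance of a corner at that end. The corners at vertices are therefore arranged in \emph{cycles}, in which all rays are neutral, and \emph{chains}, which begin with a stable ray and end with an unstable ray. A chain may consist of one corner.

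\subsection{Counting itineraries}

Subdivide $\Sigma$ into convex polygons, each of which $g$ maps affinely into one of the original polygons. Let $c(n)$ be the number of nonempty cells $\bigcap_{i<n}g^{-i}(A_i)$, where the $A_i$ are interiors of polygons of the subdivision. The following observation is due to Newhouse, cf.\ \cite[Proposition 1.1]{Buz}.

\begin{lem}\label{count}
If $c(n)$ grows exponentially along a subsequence, then $h(f)>0$. The same holds if the length of $g^n(\gamma)$ does so for some PL arc $\gamma$.
\end{lem}

\begin{proof}
The cells of length $m$ are cut out by $m$ homeomorphic copies of one finite graph. So at most $Cm$ of them meet at any point, with $C$ independent of $m$. Choose $\epsilon$ so that every $\epsilon$-ball meets at most $Cm$ of them. A Bowen $(n,\epsilon)$-ball then meets at most $(Cm)^{n/m+1}$ cells of length $n$. Hence
\[
\limsup_n \tfrac1n\log c(n)\le h(g)+\tfrac1m\log(Cm)
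\]
for all $m$. For the second claim, the cells are convex and $g^n$ is affine on each. So $g^n(\gamma)$ consists of $O(c(n))$ segments of bounded length.
\end{proof}

\section{Sources of entropy}\label{entropy}

\subsection{Cycles with a non-flat corner}

\begin{prop}\label{cycle}
If a cycle of corners of $g$ contains a non-flat corner, then $h(f)>0$.
\end{prop}

\begin{proof}
Along the $i$th edge of the cycle choose unimodular coordinates in which the edge is $[0,\ell_i]\times\{0\}$ and $g(x,y)=(x+k_iy,y)$ for small $y\ge0$, with $k_i>0$. An orbit passing close to the edge is described by its height $u=\sqrt{k_i}\,y$ and its phase $\theta=x/(k_iy)\in\R/\Z$. Area is $u\,du\,d\theta$. Seen from the terminal vertex, the phase is $\theta'=\theta-\ell_i/(k_iy)$.

By homogeneity, passing through the next corner acts by
\[
(\theta',u)\mapsto(\varphi_i(\theta'),\,r_i(\theta')u),
\]
where $\varphi_i$ is an increasing circle homeomorphism. Area preservation gives $r_i^2\varphi_i'=1$, so $\int r_i^{-2}=1$. At a flat corner $r_i$ is constant, so $r_i=1$ and $\varphi_i$ is a rotation. At a non-flat corner $r_i$ is not constant, so it takes values on both sides of $1$. Between one non-flat corner and the next, $u$ is therefore unchanged, and the phase changes by a constant minus $\lambda/u$ for some $\lambda>0$.

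Choose $\eta\in(0,1)$ so that each nonconstant $r_i$ takes the values $\big(\frac{1+\eta}{1-\eta}\big)^{\pm1}$. Fix two disjoint closed intervals $I_0,I_1\subset(1-\eta,1+\eta)$, and let $u_0>0$ be small. Call a path just after a non-flat corner \emph{good} if $u/u_0$ takes both values $1\pm\eta$ on it, and its lifted phase stays in an interval of length $1$.

For $j=0,1$, a good path has a subpath on which $u/u_0$ runs across the middle half of $I_j$. At the next non-flat corner, $\theta'$ varies along this subpath by more than $1$, because $u_0$ is small. Take a further subpath on which $\theta'$ runs across an interval of length exactly $1$. Its image after the corner is good.

So for every word $j_1\cdots j_n$, there is a nonempty open set of points which go $n$ times around the cycle and pass the first edge at successive heights in $u_0I_{j_1},\dots,u_0I_{j_n}$. Each round takes at most $N$ steps, with $N$ independent of $n$. Choose fundamental trapezoids for the two bands of heights at the middle of the first edge, and include them in the subdivision. Then $c(nN)\ge2^n$, and Lemma~\ref{count} applies.
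\end{proof}

\subsection{Branches}

The forward iterates of a short initial segment of an unstable ray, without its base point, form an \emph{unstable branch}. This is an injective PL curve $L\colon\R\to\Sigma$ with $g(L(s))=L(s+1)$, and it contains no periodic point. Stable branches are defined using $g^{-1}$.

\begin{lem}\label{noconn}
No unstable branch is also a stable branch.
\end{lem}

\begin{proof}
A non-neutral invariant ray is an eigenray of a hyperbolic element of $\Lambda$. So it has irrational slope, and its base point is rational. Each small segment of a branch therefore lies, in a chart, on a line of irrational slope which contains a rational point, namely the image of the base point. Such a line has only one rational point. In the orientation given by the dynamics, an unstable branch moves away from this point, and a stable branch moves towards it.
\end{proof}

\begin{lem}[cf.\ \cite{Mat}]\label{mather}
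A branch which meets a $g$-invariant continuum $K$ is contained in $K$.
\end{lem}

\begin{proof}
Otherwise the branch contains an open arc $\beta$ in $\Sigma\setminus K$, with ends in $K$, whose iterates are pairwise disjoint. The component $U$ of $\Sigma\setminus K$ containing $\beta$ is a disc. It is periodic because area is finite, so we may assume $g(U)=U$. Let $V$ be a component of $U\setminus\beta$ with at most half the area. Two different iterates of $V$ cannot be nested, since they have equal areas. Nor can they cover $U$. So the iterates are pairwise disjoint, which is impossible.
\end{proof}

\begin{prop}\label{accum}
Let $S$ be a corner at $p$ whose exit generates an unstable branch $L$. Then $L\cap S$ accumulates at $p$.
\end{prop}

\begin{proof}
Suppose not, and let $K$ be the closure of $L$. Near $p$, the corner $S$ lies in a component $U$ of $\Sigma\setminus K$, which is an invariant disc. By iteration, every point of $L$ has a half-neighborhood in $U$ on the side of $S$. This side of $L$ defines an open arc $I\cong\R$ in the circle of prime ends of $U$, on which $g$ acts by $s\mapsto s+1$. The \emph{type} of a prime end records whether or not it lies in $I$. We claim:
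\begin{equation}\label{star}
\text{The two ends of a free crosscut of $U$ have the same type.}
\end{equation}
Indeed, let $\beta$ join $s\in I$ to a prime end outside $I$, and let $V$ be the side of $\beta$ adjacent to $(s,\infty)$. If $\beta$ is free, then $g\beta\subset V$, and $\beta$ lies on the side of $g\beta$ adjacent to $(-\infty,s+1)$. So $gV\subset V$ and $V\setminus gV$ has interior, contradicting area preservation. The same argument applies to powers of $g$.

Let $e$ be the forward endpoint of $I$, and let $z$ be a principal point of $e$. Then $e$ is defined by a chain of crosscuts $c_j$ lying on circles around $z$ with radii $r_j\to0$ \cite[Chapter 9]{CoL}. One end of $c_j$ is a point $s_j\in I$, with $s_j\to+\infty$. After passing to a subsequence, either all the other ends lie outside $I$, or they lie in $I$ and tend to $-\infty$. In the first case $g(z)=z$ by \eqref{star}. In the second case $z=p$, and $c_j$ meets $S$.

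Replace $g$ by a power for which $z$ is reduced. Since $L(s_j)$ is not periodic, $c_j$ leaves this point into a corner $S'$ at $z$. We may assume that $S'$ is the same for all $j$.

\emph{Case 1: $K\cap S'$ does not accumulate at $z$.} For large $j$, the point $L(s_j)$ then lies on a non-neutral boundary ray of $S'$. If this ray were unstable, it would be the initial ray of $L$, contradicting $s_j\to+\infty$. So it generates a stable branch $W$, and $W\subset K$ by Lemma~\ref{mather}. The side of $W$ facing $S'$ defines a second arc of prime ends on which $g$ acts by translation, and this arc meets $I$. Both arcs are components of the set of non-fixed prime ends, so they are equal. Hence $L=W$, contradicting Lemma~\ref{noconn}.

\emph{Case 2: $K\cap S'$ accumulates at $z$.} By Lemma~\ref{pass}(3), $K$ meets $D^\pm$ for all small $r$ and arbitrarily thin $C^\pm$. So near $z$, the set $K$ contains each neutral boundary ray of $S'$, and it meets each non-neutral one away from $z$. By Lemma~\ref{mather} it contains both boundary rays near $z$. Fix a large $j$. Then $c_j\subset S'$. Since $S'\ne S$, the two ends of $c_j$ have different types.

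For $x\in c_j$, move radially from $x$ towards $z$ until first meeting $K$. Let $T(x)$ be the type of the prime end reached. A narrow sector around any ray of $S'$ is free. So by \eqref{star}, $T$ is locally constant on $c_j$, hence constant. For the same reason it equals the type of any end of $c_j$ which lands inside $S'$.

Now suppose an end of $c_j$ lands on a boundary ray, say the entrance. Take $D^-$ with $r=r_j$, and with $C^-$ so thin that the outer arc of $D^-$ lies in $c_j$. Since $K$ meets $D^-$, some radial segment from that arc hits $K$ inside $D^-$. As $D^-$ is free, \eqref{star} shows that this end also has type $T$. So both ends of $c_j$ have the same type, a contradiction.
\end{proof}

\subsection{Chains}

\begin{prop}\label{chain}
If $g$ has a chain of corners, then $h(f)>0$.
\end{prop}

\begin{proof}
Let the chain begin with a corner $S$ at $z$, entered by the stable branch $W$. Let it continue along a path $E$ of fixed edges (possibly a point), and end with the unstable branch $L$.

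Proposition~\ref{accum}, applied to $g^{-1}$, shows that $W\cap S$ accumulates at $z$. Applied to $g$, it shows that $L$ accumulates at the vertex of the last corner from within that corner. By Lemma~\ref{pass}, $L$ then has points at arbitrarily small heights over the preceding edge. Their backward orbits come arbitrarily close to the preceding vertex. By induction, $L\cap S$ accumulates at $z$.

\emph{Step 1: $L$ crosses $W$.} On $S$ put $m(x)=\min_{n\in\Z}|g_z^nx|$. Fix disjoint thin cones $C^\pm$ and a small $r$, and let
\[
N=\{x\in S:|x|<r,\ m(x)<\delta\}.
\]
This set is star-shaped with respect to $z$ and contains all points of $S$ near $z$. The ratio $m(x)/|x|$ is bounded below outside $C^+\cup C^-$. So for small $\delta$, Lemma~\ref{pass}(1) gives
\[
N\setminus g(N)\subset C^-,\qquad N\setminus g^{-1}(N)\subset C^+.
\]

Follow $L$ from its base point to a point $a\in N$ whose parameter is less than $1+\inf L^{-1}(N)$. The resulting arc $L^*$ meets $N$ only in $N\setminus g(N)\subset C^-$. Similarly, there is an initial arc $W^*$ of $W$ which ends at some $b\in N$ and meets $N$ only in $C^+$.

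Form one loop from $E$, $L^*$ and the segment $[a,z]$. Form another from $W^*$ and $[b,z]$, and make it avoid $z$ by using a tiny circular arc in $S$. This arc crosses $[a,z]$ exactly once. All other intersections of the two loops lie in $L^*\cap W^*$, away from the endpoints of these arcs. Two loops on a sphere have even intersection number. So there is a component of $L^*\cap W^*$, a point or an arc, at which $L$ passes from one side of $W$ to the other.

\emph{Step 2: doubling.} By applying powers of $g$, we get two disjoint such crossings on the straight initial segment of $W$. Let $\Pi\not\ni z$ be a thin closed rectangle around a piece of that segment containing both crossings, with one half of $\Pi$ in $S$. Choose disjoint arcs $L_1,L_2\subset L$ in the interior of $\Pi$, each with endpoints on opposite sides of the segment, at distance greater than some $\delta_0>0$ from it. Call an arc in $\Pi$ \emph{good} if it starts on the segment, then stays in $S$, and ends at distance $\delta_0$ from the segment.

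Along the exit of the last corner, choose coordinates with $g(X,Y)=(\lambda X,Y/\lambda)$ and $\lambda>1$. Choose integers $k,M$ and a small $\rho$ so that $g^{-k}(L_1\cup L_2)$ lies in $\{\lambda^{-M}\rho\le X\le\rho,\ Y=0\}$. Put
\[
\Pi'=\{\lambda^{-M}\rho\le X\le\rho,\ |Y|\le\eta\}.
\]
For small $\eta$, continuity shows that the $g^k$-image of any arc crossing $\Pi'$ from end to end contains two disjoint good arcs.

For small $\delta_1\le\delta_0$, every $x\in\Pi\cap S$ within $\delta_1$ of the segment follows the chain and then traverses $\Pi'$. For $n$ during that traversal, put $t(x)=n+\log_\lambda(\rho/X(g^nx))$. This does not depend on $n$. It is continuous, and tends to infinity as $x$ approaches the segment. At distance exactly $\delta_1$ it is at most some integer $N_0$.

Every good arc thus has a subarc on which $t$ runs across $[N_0,N_0+M]$, and $g^{N_0}$ maps this subarc across $\Pi'$. So $g^{j(N_0+k)}(L_1)$ contains $2^j$ disjoint good arcs, each of length at least $\delta_0$. Lemma~\ref{count} now applies.
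\end{proof}

\section{The flat case}\label{flatcase}

In this section we assume that $f$ is flat and is not of finite order.

\subsection{Twist charts}

Let $\ell(y)$ and $t(y)$ be linearly independent affine functions with integer coefficients, and let $J$ be an open interval on which $\ell>0$. The \emph{standard twist} is
\[
\tau(x,y)=(x+t(y),y)\quad\text{on}\quad A_J=(\R\times J)\big/\big((x,y)\sim(x+\ell(y),y)\big).
\]
A \emph{twist chart} for $g$ is an admissible embedding $\Psi\colon A_J\to\Sigma$ with $g\Psi=\Psi\tau$. Its \emph{leaves} are the images of the circles $y=\mathrm{const}$. The rotation number $t(y)/\ell(y)$ is irrational exactly when $y$ is, and we then call the leaf irrational.

\begin{lem}\label{unique}
The transition between two twist charts for powers of $f$ has the form $(x,y)\mapsto\pm(x+s(y),y+c)$. It is affine over any interval of $y$ which contains no integer.
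\end{lem}

\begin{proof}
An irrational leaf is a minimal set for every further power. So if it meets the image of the other chart, it is a leaf of that chart. By density, the transition preserves horizontal lines. Two different elements of $\Lambda$ which preserve horizontal lines can agree on a line only if it is horizontal. By admissibility, such a break lies at an integer height.
\end{proof}

\begin{lem}\label{collar}
Each cycle of corners of $g$ has a \emph{collar}. This is a twist chart with finitely many pieces, with $J=(y_0,y_0+\epsilon)$ and $t(y_0)=0$, whose extension to $y=y_0$ runs along the edges of the cycle.
\end{lem}

\begin{proof}
Choose an affine chart $\phi$ along one edge, so that the edge lies on $y=y_0$ and the relevant side is $y>y_0$. There $g$ is a shear $\tau$ with $t(y)=k(y-y_0)$ and $k\neq0$. Extend $\phi$ over the next corner by the rule $\phi=\tau^n\phi g^{-n}$. This is admissible, and it \emph{straightens} the corner to a half-plane.

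By flatness, $y\circ\phi-y_0=y^+$. So in coordinates adapted to the exit, each piece of $\phi$ on $C^+$ is a shear along the exit. Continuity forces all these shears to be equal. Hence $\phi$ has finitely many pieces on the corner, and it continues as an affine chart along the next edge.

After one full cycle, $\phi$ has changed by an element of $\Lambda$ which preserves $y$. This element is $x\mapsto x\pm\ell(y)$, where $\ell(y_0)>0$ is the lattice length of the cycle. Take $\Psi=\phi^{-1}$.
\end{proof}

Any periodic point $z$ is reduced for some $g$. Let $G$ be the component of the fixed set of $g$ containing $z$. Since all invariant rays are neutral, $G$ is not a point. So all its points are reduced, and $G$ together with its collars is a neighborhood of $G$. It follows that $G$ remains a component of the fixed set of each power of $g$. We call these sets $G$ \emph{blocks}. They partition the periodic points, and $f$ permutes them.

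\subsection{Lattice angles}

Pick's theorem was used by Greenberg \cite{Gre} to study invariants of rational polygons under piecewise $\SL_2(\Z)$ maps. We need a local version.

For a polygon $X\subset\R^2$, let $\omega_q(X)$ count the points of $\frac1q\Z^2$ in $X$, each weighted by the angle of $X$ there divided by $2\pi$. Extend $\omega_q$ linearly to polygonal $2$-chains. Pick's theorem says that $\omega_q(X)=q^2\area(X)$ when all vertices lie in $\Z^2$.

Let $z$ be rational with $qz\notin\Z^2$. Consider an angle at $z$, of size $\vartheta<\pi$, between two rays on lattice lines. Choose a lattice point on each ray, and let $\Delta$ be the triangle they form with $z$. Define the \emph{lattice angle}
\[
\nu_q=\omega_q(\Delta)-q^2\area(\Delta)+\frac{\vartheta}{2\pi}=i+\frac b2+\frac12-q^2\area(\Delta).
\]
Here $i$ counts the points of $\frac1q\Z^2$ inside $\Delta$, and $b$ counts those on its boundary other than vertices.

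The first expression and Pick's theorem show that $\nu_q$ is independent of the choices and is additive. So it extends to angles of any size, and a straight angle has $\nu_q=1/2$. The second expression shows that $\nu_q$ is $\Lambda$-invariant. By additivity, it is invariant under all admissible maps. In particular it is defined on $\Sigma$.

A \emph{lattice path} is a polygonal path whose edges lie on lattice lines and whose vertices are rational. Suppose a closed lattice path in $\R^2$ bounds the $2$-chain $X$, and that each vertex $z\notin\Z^2$ has $qz\notin\Z^2$. Then
\begin{equation}\label{pick}
\omega_q(X)-q^2\area(X)=\sum_{z\notin\Z^2}\Big(\nu_q(z)-\frac{\vartheta(z)}{2\pi}\Big),
\end{equation}
where the angles are taken on the left of the path. Indeed, after subtracting one signed triangle $\Delta$ for each such vertex, all remaining vertices lie in $\Z^2$.

We need one computation. Let $T(x,y)=(x+s(y),y)$, where $s(y)=s_1y+s_0$ has integer coefficients. Between a non-horizontal line and its $T$-image, the row $y=j/q$ contains $qs(j/q)$ points of $\frac1q\Z^2$, counted with sign and with weight $1/2$ at the ends. Sum these from a row of integer height $j_0$, given weight $1/2$, up to height $b$. With $u_q=\{qb\}-\frac12$, the total is
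\begin{equation}\label{rows}
q^2\int_{j_0}^bs(y)\,dy-q\,s(b)\,u_q+\frac{s_1}2\Big(u_q^2-\frac14\Big).
\end{equation}
For $j_0>b$ the same formula holds for the oriented sum. In particular, suppose $T$ fixes a point $z$ at height $y_0$. Then the signed lattice angle from a non-horizontal ray at $z$ to its $T$-image is
\begin{equation}\label{shear}
\pm\frac{s_1}{2}\{qy_0\}\big(1-\{qy_0\}\big),
\end{equation}
with a sign independent of $q$.

\subsection{Regular blocks}

Let $\mathcal G_Q$ be the union of the blocks which contain a point of denominator at most $Q$. There are finitely many such blocks. We call a block \emph{regular} if it is not in $\mathcal G_4$.

\begin{lem}\label{regular}
Every regular block is a leaf, at non-integer height, of a twist chart.
\end{lem}

\begin{proof}
Let $g$ fix the block $G$ pointwise. If a collar of $G$ had $y_0\in\Z$, then $G$ would contain a lattice point. So no boundary edge of $G$ lies on a lattice line. Hence $g$ does not break along these edges, and it is a nontrivial shear on both sides. Thus $G$ is a graph.

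Let $z$ be a vertex of $G$ with $m$ edges. Straighten its $m$ corners in turn, as in Lemma~\ref{collar}, continuing the chart affinely across each edge. This gives an affine cone made of $m$ half-planes, which we measure by its developing map and monodromy (cf.\ \cite{GHK} and \cite[Sections 3.4 and 3.5]{Man}). The monodromy $M\in\Lambda$ fixes $z$ and preserves the line $y=y_0$. Its linear part is $(-1)^m$ times a shear, so $M^2(x,y)=(x+s_1(y-y_0),y)$ for some $s_1\in\Z$.

Let a ray on a lattice line go twice around $z$. It sweeps out a lattice angle of $2$. Straightening preserves lattice angles, so \eqref{shear} gives
\[
2=m\pm\frac{s_1}2\{qy_0\}(1-\{qy_0\}),\qquad q=1,2,3.
\]
If $s_1\ne0$, then $y_0$, $2y_0$ and $3y_0$ are all at the same distance from $\Z$. This forces $y_0\in\Z$, which is false. So $s_1=0$, $m=2$, and $M$ is the identity. Hence $G$ is a circle, and the charts continued along its two sides agree on every edge. Together they form a twist chart.
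\end{proof}

\begin{lem}\label{annulus}
For $Q\ge4$, each component $Y$ of $\Sigma\setminus\mathcal G_Q$ is an open annulus.
\end{lem}

\begin{proof}
Let $g$ fix $\mathcal G_Q$ pointwise. Cut off the collars of $Y$ along irrational leaves. This leaves a compact planar surface, each of whose boundary circles is invariant and has no fixed point. The Lefschetz number of $g$ on it is $\chi(Y)$.

A fixed point $z\in Y$ lies on a regular block, with a twist chart $\Psi$. By Lemma~\ref{unique}, applied to $\Psi$ and $g\Psi$, the map $g$ is affine in this chart near the block, with linear part $\pm$ a shear. With the minus sign, the linear part minus the identity has determinant $4$, so $z$ would have denominator at most $4$. So $g$ is a shear which fixes the block pointwise. The shear is nontrivial, since some power of $g$ twists. Such a circle of fixed points has index $0$, and hence $\chi(Y)=0$.
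\end{proof}

\subsection{Finiteness}

We will use a theorem of Cartwright and Littlewood \cite{CL}, cf.\ \cite{Mat}. Suppose an area- and orientation-preserving homeomorphism of the sphere preserves an open disc whose frontier contains no periodic point. Then its rotation number on the prime ends of the disc is irrational.

\begin{prop}\label{finite}
Let $g$ fix $\mathcal G_4$ pointwise. Then each component $R$ of $\Sigma\setminus\mathcal G_4$ is the image of a twist chart for $g$ with finitely many pieces, over a bounded interval with rational endpoints.
\end{prop}

\begin{proof}
Start with a collar at one end of $R$, and extend it to a maximal twist chart $\Psi\colon A_{(y_0,b)}\to R$, with $b\le\infty$. Let $Z$ be the limit set of its leaves as $y\to b$.

Suppose first that $Z$ meets a block $G$. Then leaves with $y\to b$ enter a collar of $G$. By Lemma~\ref{unique}, the end of $\Psi$ agrees with that collar up to an affine map. So $b$ is rational and $\Psi$ has finitely many pieces. If $G$ were regular, the chart of Lemma~\ref{regular} would extend $\Psi$ across $G$. By Lemma~\ref{unique}, $g$ would remain affine in the extension, contradicting maximality. So $G\subset\mathcal G_4$. The image of $\Psi$ is then closed in $R$, so it equals $R$.

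It remains to rule out the case in which $Z$ contains no periodic point. Then $Z$ is the frontier of an invariant disc exhausted by discs bounded by leaves. Invariant measures on the leaves accumulate on the circle of prime ends. So $t(y)/\ell(y)$ tends to the rotation number there, which is irrational. Hence $b$ is finite and irrational, and $\ell(b)>0$.

Put $u_q=\{qb\}-\frac12$. Since the $u_q$ are dense in $[-\frac12,\frac12]$, the four sequences
\begin{equation}\label{four}
1,\quad q^2,\quad qu_q,\quad u_q^2
\end{equation}
are linearly independent. Choose $Q\ge4$ so that they are already independent on $1\le q\le Q$. Choose $y_1<b$ so that $(y_1,b)$ contains no fraction with denominator at most $Q$. Then $\Psi(A_{(y_1,b)})\cup Z$ lies in one component $Y$ of $\Sigma\setminus\mathcal G_Q$. By Lemma~\ref{annulus}, $Y$ is a $g$-invariant annulus. The leaves are essential in $R$, so they generate $\pi_1(Y)$.

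The map $f$ breaks only along finitely many primitive lattice segments $e\colon[0,1]\to\Sigma$, which we take with both orientations. So $g=f^p$ breaks only along the finitely many lattice paths $\gamma=f^{-i}\circ e$, $0\le i<p$. Define a \emph{connection} of length $n\ge1$ to be a relation $g^n\gamma(\alpha)=\gamma'(\alpha')$ between two of these paths, at a point of an irrational leaf. An irrational point lies on at most one rational line. So after choosing the orientation of $\gamma'$, we have $\alpha'=\alpha$, and $g^n\gamma=\gamma'$ near $\alpha$.

\emph{Step 1: connections at heights near $b$ have bounded length.} Suppose not. By compactness we find paths $\gamma,\gamma'$ with two connections at heights in $(y_1,b)$, of lengths $n_1\ne n_2$ and with parameters $\alpha_1,\alpha_2$, such that $\gamma$ and $\gamma'$ map the whole interval between $\alpha_1$ and $\alpha_2$ into $Y$. Move $\alpha_1$ and $\alpha_2$ slightly to make them rational. The relations $g^{n_i}\gamma=\gamma'$ still hold near them.

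Start at $X_1=g^{n_1}\gamma(\alpha_2)$, follow $g^{n_1}\gamma$ to the parameter $\alpha_1$, and then follow $\gamma'$ back to the parameter $\alpha_2$. We arrive at $X_2=g^{n_2-n_1}X_1$. Return from $X_2$ to $X_1$ by a lattice path $\beta$ in $\Psi(A_{(y_1,b)})$, chosen so that the whole loop is null-homotopic in $Y$. Such a path exists because lattice lines are dense among all lines.

We now work with functions of $q\in\{1,\dots,Q\}$ modulo the span of $1$ and $q^2$. The loop bounds a $2$-chain in $Y$, and $Y$ has no point of denominator at most $Q$. Cut this chain along the edges of the polygons of $\Sigma$, and apply \eqref{pick} to each piece. This shows that the lattice angles of the loop sum to $0$. Along $g^{n_1}\gamma$ and $\gamma'$ these angles equal $1/2$, since the paths are admissible images of segments. At $\alpha_1$ the loop doubles back on itself. So the lattice angles at the vertices of $\beta$, including its two ends, sum to $0$.

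Lift $\Psi^{-1}\beta$ to the strip $\R\times(y_1,b)$. It runs from a point $T\xi$ to a point $\xi$, where
\[
T(x,y)=(x+s(y),y),\qquad s=(n_2-n_1)t-m\ell=s_1y+s_0
\]
for some $m\in\Z$. The loop leaves $\xi$ along a ray of a lattice line, which is not horizontal. It arrives at $T\xi$ along the $T$-image of that ray. Let $w$ be a lattice point on the first ray. Close up the lifted path in $\R^2$ by the segments from $\xi$ to $w$, from $w$ to $Tw$, and from $Tw$ to $T\xi$.

The non-lattice vertices of this planar path have the lattice angles just considered. So by \eqref{pick}, the chain $X$ which it bounds has $\omega_q(X)\equiv0$. On the other hand, no row $y=j/q$ meets the strip, so \eqref{rows} gives
\[
\pm\omega_q(X)\equiv-s(b)\,qu_q+\frac{s_1}{2}u_q^2.
\]
By the independence of \eqref{four}, $s=0$. Since $t$ and $\ell$ are independent, $n_1=n_2$. This is a contradiction.

\emph{Step 2: $\Psi$ has finitely many pieces.} The break set of $\Psi^{-1}$ meets each irrational leaf in a finite set. Where $g$ is affine near $x$, the point $x$ is in this break set if and only if $g(x)$ is. Orbits on an irrational leaf are infinite. So every break point on such a leaf lies on the orbit segment of a connection (cf.\ the cancellation orbits of \cite{Bul}). These points are dense in the break set above height $y_1$.

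By Step 1, the break set near $Z$ therefore lies in finitely many of the paths $g^j\gamma$. Their vertices and crossing points are rational, so they are not in $Z$. Thus, for $y$ near $b$, the map $\Psi$ breaks only along finitely many disjoint straight segments which cross all the leaves.

\emph{Step 3: extension.} The lines containing these segments meet only at rational heights, and $Z$ contains no vertex of $\Sigma$. So the affine pieces of $\Psi$ extend it to a local homeomorphism on $y\le b'$, for some rational $b'>b$.

The conditions $g\Psi\ne\Psi\tau$, and $\Psi(\xi)=\Psi(\xi')$ with $\xi\ne\xi'$, are described by finitely many rational linear equations and inequalities. So the infimum of the heights by which either has occurred is rational, if either occurs at all. It is at least $b$, and hence greater than $b$. So $\Psi$ extends past $b$ as a twist chart in $R$, contradicting maximality.
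\end{proof}

\section{Classification}\label{class}

\subsection{Maps of the sphere}

Write $\|Df^n\|$ for the largest norm of the linear parts of the pieces of $f^n$.

\begin{thm}[the integrable cases]\label{main}
For an integral map $f$ of an integral sphere, the following are equivalent:
\begin{enumerate}
\item $h(f)=0$.
\item $f$ is flat.
\item Some power of $f$ is the identity on a rational polyhedron, whose complement is a finite disjoint union of images of twist charts with finitely many pieces.
\item $f$ is integrable.
\item $\|Df^n\|=O(n)$.
\end{enumerate}
There is an algorithm which decides whether these conditions hold, and which produces a first integral when they do.
\end{thm}

\begin{proof}
For (1)$\Rightarrow$(2), a non-flat corner belongs to a cycle or to a chain, so we apply Proposition~\ref{cycle} or Proposition~\ref{chain}. The implication (2)$\Rightarrow$(3) is trivial if $f$ has finite order, and is Proposition~\ref{finite} otherwise.

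For (3)$\Rightarrow$(4), let $g=f^p$ be the given power. Define $H=\min(y-a,b-y)$ on each annulus $A_{(a,b)}$. Extend $H$ over the polyhedron by a PL function which vanishes on its frontier and is constant on no open set. Then $H\circ g=H$, and $\max_{0\le j<p}H\circ f^j$ is a first integral of $f$. It can be chosen with rational data.

For (4)$\Rightarrow$(1), each ergodic measure is carried by a level set of the first integral, and this is a finite graph. Homeomorphisms of finite graphs have zero entropy, so the variational principle applies.

The implication (3)$\Rightarrow$(5) follows from $g^n=\Psi\tau^n\Psi^{-1}$. Finally, (5)$\Rightarrow$(1) follows from the standard bound $nh(f)\le2\log\|Df^n\|$ for Lipschitz maps of surfaces.

For the algorithm, run two searches in parallel. The first lists rational PL functions and tests whether each is a first integral. The second lists powers of $f$ and their reduced rational fixed points, and looks for a non-flat corner. Each test is finite. By the equivalence of (2) and (4), exactly one search succeeds.
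\end{proof}

In case (3), $\|Df^n\|$ grows linearly as soon as there is at least one annulus. Table~\ref{tab} summarizes the resulting three cases.

\begin{table}[h]\centering
\begin{tabular}{|l|l|l|l|l|}\hline
Type & $\|Df^n\|$ & Corners & Entropy & PL first integral\\\hline
finite order & bounded & none & $0$ & yes\\\hline
twist & linear & present, all flat & $0$ & yes\\\hline
chaotic & exponential & some non-flat & positive & no\\\hline
\end{tabular}
\caption{The three types of integral maps of the sphere.}\label{tab}
\end{table}

Theorem~\ref{main} also applies to an integral map of a rational polygonal disc, by doubling the disc along its boundary.

\subsection{Maps of the plane}

Now let $f$ be a homeomorphism of $\R^2$ which lies in $\SL_2(\Z)\ltimes\Q^2$ on each of finitely many rational convex polyhedra. Call $f$ \emph{integrable} if it has a PL first integral $H$ with finitely many pieces which tends to $+\infty$ at infinity. Its orbits then lie on compact polygonal level sets.

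\begin{thm}[the planar case]\label{plane}
It is decidable whether $f$ is integrable. In particular, this holds for the maps \eqref{McM}, where $F$ is continuous, has integer slopes, and has finitely many pieces with rational data.
\end{thm}

\begin{proof}
We first find decidable conditions at infinity. Suppose $H$ exists. Then the homogeneous map $f_\infty=\lim f(\lambda\,\cdot)/\lambda$ preserves $H_\infty=\lim H(\lambda\,\cdot)/\lambda$, which is positive away from $0$. So $f_\infty$ has bounded orbits, and a power of it with an invariant ray has no corner and is the identity. We can compute such a power and test this. If the test succeeds, let $g$ be the corresponding power of $f$. Taking maxima as in the proof of Theorem~\ref{main}, we see that $f$ is integrable if and only if $g$ is.

Outside a compact set, the plane is a cyclic union of convex translated sectors $S_i$, separated by half-strips of possibly zero width. On $S_i$, the map $g$ is translation by a vector $v_i$. On a half-strip it has the form $(\xi,\eta)\mapsto(\xi+c,\eta+\psi(\xi))$, where $\eta$ is the coordinate along the strip and $c$ is the $\xi$-component of both adjacent vectors $v_i$.

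If all $v_i=0$, then boundedness of orbits forces $g$ to be the identity outside a compact set. In that case put $Y=\max(|x|,|y|)$.

Otherwise, take $v_i\ne0$ and put $y_i=v_i\wedge(\cdot)$. On each of its cones of linearity in $S_i$, the function $H_\infty$ is a nonvanishing multiple of $y_i$. So $v_i$ is transverse to every direction of the closed sector. By invariance, $H$ is a single affine function of $y_i$ far out in $S_i$. Also $c\ne0$ on the adjacent strips, so the same holds for every $i$.

When an orbit crosses a strip, the difference between $y_{i+1}$ afterwards and $y_i$ before is a computable PL function of $\xi$ modulo $c$. The existence of $H$ forces these functions to be constants with sum zero. These conditions and the transversality are decidable. When they hold, the $y_i$, up to constants and a common sign, extend over the strips to a $g$-invariant PL function $Y$. It is defined outside a compact set and tends to $+\infty$.

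In both cases, a large rational level set of $Y$ bounds a $g$-invariant polygonal disc $P$. If $g$ is integrable, so is $g|_P$. Conversely, suppose $H_P$ is a first integral on $P$. On a thin invariant collar of $\partial P$ take $\max(H_P,AY-B)$, with $A>0$ and $B$ chosen so that the first term is larger on the inner boundary and the second is larger on $\partial P$. This joins $H_P$ to $AY-B$, and gives a first integral on $\R^2$. Whether $g|_P$ is integrable is decided by Theorem~\ref{main}.
\end{proof}

\end{document}
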